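\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\plog}{\operatorname{polylog} n}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

\title{Nearly Stable Matchings in Random Markets:\\ Tight Trade-Offs Between Stability and Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much welfare can be gained by relaxing stability? For the near stability notions of Chen, Skowron, and Sorge, the optimal trade-off is NP-hard to approximate in the worst case. We determine it, up to constant factors, in the uniformly random market with $n$ women and $n+k$ men, where $1\le k\le n^{1/10}$. In this market stable matchings have egalitarian cost $\Theta(n^2/\log n)$, while the unconstrained optimum is $\Theta(n^{3/2})$. We prove that if every agent may make $d\ge1$ swaps in its preference list, then with high probability the optimal cost is $\Theta(n^{3/2}+n^2/(d\log^2 n))$. We also obtain tight trade-offs for the total number of swaps and for the number of blocking pairs, except for very small budgets. All three are attained by polynomial-time algorithms. Our lower bound shows that the ``stark effect of competition'' of Ashlagi, Kanoria, and Leshno survives an adversarial perturbation of all preference lists.
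\end{abstract}

\section{Introduction}

An instance of \textsc{Stable Marriage}~\cite{GS} consists of a set $U$ of men and a set $W$ of women, each with a strict ranking of the other side. A man and a woman \emph{block} a matching if both would rather be together than keep their assignments, and a matching that nobody blocks is \emph{stable}. Stability can be expensive in terms of the \emph{egalitarian cost}, the sum of the ranks that the agents give to their partners.

Chen, Skowron, and Sorge~\cite{CSS} asked how much of this cost can be saved by giving up a little stability. They call a matching \emph{locally $d$-nearly stable} if it becomes stable after at most $d$ swaps of adjacent entries in each list, and \emph{globally $D$-nearly stable} if $D$ swaps in total suffice. For incomplete lists, they exhibit a profile in which one swap saves almost the whole cost, and they prove that the optimal trade-off is NP-hard to approximate within any polynomial factor. This leaves open what the trade-off is in a typical market, and whether one can exploit it there. We answer both questions for the standard random model.

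\paragraph{The effect of competition.}
Suppose that all lists are complete, independent, and uniformly random. If both sides have $n$ agents, there is little to gain: some stable matching has cost about $2n^{3/2}$~\cite{P92}, which is the optimal order among all matchings. Ashlagi, Kanoria, and Leshno~\cite{AKL} discovered that this depends on exact balance. With one additional man, the men have average rank of order $n/\log n$ in \emph{every} stable matching. Stability then multiplies the cost by a factor of order $\sqrt n/\log n$. Since a single agent causes this loss, one may hope that a slight relaxation removes it.

\begin{example}
Consider three men and two women with the following lists, best partner first.
\[
u_1\colon w_2\,w_1,\qquad u_2\colon w_1\,w_2,\qquad u_3\colon w_1\,w_2,\qquad
w_1\colon u_1\,u_3\,u_2,\qquad w_2\colon u_2\,u_1\,u_3 .
\]
The only stable matching is $\{u_1w_1,u_2w_2\}$. The matching $\{u_1w_2,u_2w_1\}$ gives both husbands their first choice, but the single man $u_3$ blocks it together with $w_1$. One swap in the list of $w_1$ makes it stable, and so cancels the effect of $u_3$. \hfill$\diamond$
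\end{example}

\paragraph{Our contributions.}
In large markets the picture is different. Throughout, the market has $n$ women and $n+k$ men, where $1\le k\le n^{1/10}$. All parameters may depend on $n$, and ``w.h.p.''\ means with probability tending to one as $n\to\infty$.

\begin{theorem}\label{thm:main}
W.h.p.\ the minimum egalitarian cost is
\begin{enumerate}
\item[(i)] $\Theta\bigl(n^{3/2}+n^2/(d\log^2n)\bigr)$ among locally $d$-nearly stable matchings, if $d\ge1$;
\item[(ii)] $\Theta\bigl(n^{3/2}+n^2\sqrt{k/D}\bigr)$ among globally $D$-nearly stable matchings, if $D\ge k\log^4n$;
\item[(iii)] $\Theta\bigl(n^{3/2}+n^2k/\beta\bigr)$ among matchings with at most $\beta$ blocking pairs, if $\beta\ge k\log^2n$.
\end{enumerate}
The implied constants are absolute. In each case a randomized polynomial-time algorithm finds, w.h.p., a matching of the given kind whose cost has this order.
\end{theorem}

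Thus the first swap per agent saves a factor of order $\log n$, and further savings are only linear in $d$. The optimal order $n^{3/2}$ is reached precisely when $d$ reaches the order $\sqrt n/\log^2n$. Unlike the other two trade-offs, the local one does not depend on $k$; see Table~\ref{tab}.

\begin{table}[t]
\centering
\caption{Orders of magnitude in the random market with $n$ women and $n+k$ men.}\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
Requirement & Minimum cost & Budget for cost $O(n^{3/2})$\\
\midrule
stable \cite{AKL,P19} & $n^2/\log n$ & not attainable\\
$d\ge1$ swaps per agent & $n^{3/2}+n^2/(d\log^2n)$ & $\sqrt n/\log^2n$\\
$D\ge k\log^4n$ swaps in total & $n^{3/2}+n^2\sqrt{k/D}$ & $kn$\\
$\beta\ge k\log^2n$ blocking pairs & $n^{3/2}+n^2k/\beta$ & $k\sqrt n$\\
\bottomrule
\end{tabular}
\end{table}

The lower bound holds for a larger class of perturbations. It gives the following robust form of the theorem of Ashlagi, Kanoria, and Leshno, which is tight by part~(i).

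\begin{corollary}\label{cor:akl}
There is a constant $c>0$ such that the following holds w.h.p.\ for $1\le d\le c\sqrt n/\log^2n$. Let an adversary see the whole profile and rearrange all lists, moving no entry by more than $d$ positions. In every stable matching of the new profile, the men's average rank in their original lists is at least $cn/(d\log^2n)$.
\end{corollary}

Both bounds in part~(i) come from one mechanism. Let the women propose until their average rank is $s$; that of the men is then about $n/s$. A fraction $\varepsilon=d/s$ of the women have a \emph{near tie}: a man who would accept them stands at most $d$ positions after their husband. Some men, initially the single ones, have to remain badly off. When a woman reaches such a man, the matching can be repaired along an alternating path that ends in a near tie. The shortest such path typically has length about $\varepsilon^{-1/2}$, and the men on it have to remain badly off as well. Hence their number doubles whenever $s$ grows by a factor $1+\Theta(\sqrt\varepsilon)$. There is room for about $\log n$ doublings, which gives $s\approx d\log^2n$. Section~\ref{sec:alg} turns this into an algorithm, and Section~\ref{sec:lower} shows that no matching avoids the doubling.

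\paragraph{Related work.}
We begin with random markets. The representation of preferences by independent scores and the resulting first-moment calculations go back to Knuth~\cite{Knuth} and Pittel~\cite{P89,P92}. Continuing the proposals beyond the first stable matching is a device of Knuth, Motwani, and Pittel~\cite{KMP}. The theorem of~\cite{AKL} was sharpened by Pittel~\cite{P19}, and the advantage of the short side was reproved in~\cite{CT,MPV}. Kanoria, Min, and Qian~\cite{KMQ} showed that it disappears when lists are short. All these results concern exact stability.

Closest to our question is the work of Ashlagi, Braverman, and Zhao~\cite{ABZ}. They describe the shape of the rank distribution in matchings that are stable after deleting few agents, and we borrow their union bound over submarkets. Their notion allows the surplus agents to be deleted, so it does not measure what it takes to overcome competition. Che and Tercieux~\cite{CheT} give a mechanism for large random markets that is asymptotically efficient and asymptotically stable; their criteria concern vanishing fractions of agents and pairs.

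We next turn to relaxations of stability. As observed in~\cite{CSS}, local near stability corresponds to notions of Drummond and Boutilier~\cite{DB}, Pini et al.~\cite{Pini}, and Anshelevich, Das, and Naamad~\cite{ADN}. Worst-case trade-offs for cardinal utilities appear in~\cite{ADN,FKS}, and the number of blocking pairs is studied as a measure of instability in, for example,~\cite{ABM}.

Finally, our repair paths are pieces of rotations~\cite{GI}. The square root in the mechanism above was suggested by the scaling that Aldous and Percus~\cite{AP} predicted for near-optimal assignments, and by the $\log^{-2}n$ correction of Brunet and Derrida~\cite{BD} for travelling fronts. We use no result from these two papers.

\section{Basic Definitions, Notations, and Random Markets}

Put $\nu=n+k=|U|$. Logarithms are natural and $n$ is large. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $\plog$ stands for $O(\log^Cn)$.

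\subsection{Stability Notions and Scores}

The \emph{rank} of an entry in a list is the number of entries before it. As in~\cite{CSS}, a single agent contributes the length of its list to the egalitarian cost. The \emph{gain} of a matched member of a blocking pair is the rank of its partner minus the rank of the other member. Reversing the order of two entries at distance $g$ takes at least $g$ swaps, which gives the following.

\begin{observation}[cf.~\cite{CSS}]\label{obs}
Suppose that $M$ becomes stable when each agent $p$ makes $d_p$ swaps. Then every blocking pair of $M$ has a matched member $p$ whose gain is at most $d_p$.
\end{observation}

We generate the random profile $P$ from independent uniform \emph{scores} $\xi(u,w),t(u,w)\in[0,1]$. Man $u$ sorts the women by increasing $\xi(u,\cdot)$, and woman $w$ sorts the men by increasing $t(\cdot,w)$. An algorithm that receives only the lists can draw the scores itself, as sorted uniform samples; we count operations on reals at unit cost. By Chernoff's bound, w.h.p.\ for every agent and every interval $I\subseteq[0,1]$,
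\begin{equation}\label{eq:scores}
n|I|/2-C\log n\ \le\ \#\{\text{scores of the agent in }I\}\ \le\ 2n|I|+C\log n .
\end{equation}
We fix $C_0$ so that, by~\eqref{eq:scores}, every interval of length $\tau(q):=C_0(q+\log n)/n$ contains more than $q$ scores of every agent.

For a matching $N$ write $x_u=\xi(u,N(u))$ and $y_w=t(N(w),w)$, and let $X$ and $Y$ be the sums of these values over the matched agents. Roughly, $X$ and $Y$ are the average ranks of the men and the women. For a single man put $x_u=1$. Man $u$ \emph{accepts} $w$ if $\xi(u,w)<x_u$. A pair $(u,w)$ with $w$ matched is \emph{backward} if $t(u,w)<y_w$. We call $N$ \emph{internally stable} if no two matched agents block it.

\subsection{Structural Properties of Random Stable Matchings}

\begin{proposition}[Pittel~\cite{P89,P92,P19}]\label{prop:pittel}
In a random market with $m$ agents per side, the expected number of stable matchings is $O(m\log m)$. W.h.p.\ the woman-optimal one gives the women total rank $O(m\log m)$ and maximum rank $O(\log^2m)$. With $m$ women and between $m+1$ and $m+\sqrt m$ men, w.h.p.\ the matched men have total rank $\Theta(m^2/\log m)$ in every stable matching.
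\end{proposition}

For a fixed matching $N$, let $\Prb_N$ be the law of the scores conditioned on $N$ being internally stable. Let $N$ range over the perfect matchings of a fixed balanced submarket. By Proposition~\ref{prop:pittel}, for any events $\mathcal E_N$,
\begin{equation}\label{eq:plant}
\Prb(\mathcal E_N\text{ holds for some internally stable }N)\le n^2\max_N\Prb_N(\mathcal E_N).
\end{equation}
The \emph{data} of an agent are both scores of all pairs containing that agent.

\begin{lemma}\label{lem:plant}
Let $N$ have $m\ge n/2$ couples. The following statements hold under $\Prb_N$, and so do their counterparts with the two sides exchanged.
\begin{enumerate}
\item[(i)] Given $y$, the data of distinct men are independent. For a matched man $u$, the density of $x_u$ is at most $2\max(Y,1)$, and $\Prb_N(x_u>a\mid y)\le e^{-a(Y-1)}$. Given also $x_u$, his pairs with the other matched women $w$ are independent and uniform on $[0,1]^2\setminus([0,x_u]\times[0,y_w])$.
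\item[(ii)] With probability at least $1-\exp(-n^{0.9})$ we have $X\max(Y,1)\ge m/16$ and, if $Y\ge2$, also $XY\le4m$ and $\sum_u\min(x_uY,n^{1/50})^2\le10m$, the sum being over matched men.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y$, internal stability is a separate condition for each man: his pairs avoid the stated rectangles. So the density of $x_u$ is proportional to $\prod_{w\ne N(u)}(1-xy_w)$. This product is at least $1-xY$, and its logarithmic derivative is at most $-(Y-1)$. This proves~(i).

By~(i), each $x_u$ exceeds $1/(8\max(Y,1))$ with probability at least $3/4$. For $Y\ge2$, each $x_uY$ is dominated by an exponential variable of mean $2$. The inequalities of Chernoff and Hoeffding give~(ii).
\end{proof}

Both halves of the paper use an auxiliary random market with $m$ men and $m+1$ women, where $|m-n|\le k$. A \emph{state} of this market is an internally stable matching of all men. The remaining woman is its \emph{proposer}. In the \emph{successor} state she marries her favourite among the men who accept her, and his former wife becomes the proposer. The \emph{canonical sequence} starts with the woman-optimal stable matching of the men and the first $m$ women, and takes successors as long as possible. It continues the women-proposing Gale--Shapley algorithm. Hence men only improve, women only move down their lists, and no woman has looked beyond her latest husband.

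\begin{lemma}\label{lem:typical}
W.h.p.\ every state with $2\le Y\le3\sqrt n$ satisfies
\[
\frac m{16}\le XY\le4m,\qquad x_u\le\frac{C\log n}Y,\qquad y_w\le\frac{CY\log n}n,\qquad\sum_wy_w^2\le\frac{CY^2}n,
\]
and, for all matched $w$ and all $q$, the wives of the $q$ men following $N(w)$ in the list of $w$ have total $y$-value at most $C(q+\log n)Y/n$. Moreover, w.h.p.\ the canonical sequence starts with $Y=O(\log n)$, changes $Y$ by at most $1$ per step, and reaches $Y>3\sqrt n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:plant} and a union bound over the proposer, it suffices that each property fails with $\Prb_N$-probability $O(n^{-10})$. Lemma~\ref{lem:plant}(ii) gives the bounds on $XY$. Part~(i) then gives the bounds on $x_u$ and $y_w$, and part~(ii) gives the bound on $\sum y_w^2$. Given $x$, the $q$ men following $N(w)$ depend only on the data of $w$. The $y$-values of their wives are independent of these data and of each other, and are dominated by exponential variables of rate $X-1$. Chernoff's bound applies to their sum.

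If $Y\le3\sqrt n$, then $X\ge c\sqrt n$, and the proposer is accepted by nobody with probability at most $e^{-X}$. So the sequence cannot end in such a state. The initial value of $Y$ follows from Proposition~\ref{prop:pittel} and~\eqref{eq:scores}, and a step adds one score to $Y$ and removes one.
\end{proof}

\section{Polynomial-Time Algorithms for Finding Nearly Stable Matchings}\label{sec:alg}

In our algorithms the women \emph{read} their lists from the top. Reading an entry reveals a man and both scores of the pair. All decisions depend only on entries already read. Therefore the next entry of a woman names a uniformly random man among those she has not read, and its $\xi$-score is uniform. We first handle parts (ii) and (iii) of Theorem~\ref{thm:main}, whose algorithm is simple.

\subsection{Ignoring the Surplus Men}

\begin{lemma}\label{lem:complete}
Suppose that $T$ entries have been read and that $N$ consists of $n-1$ couples, each read by the wife. Let $P'$ arise from $P$ by moving some husbands forward in their wives' lists, so that no matched woman blocks $N$ in $P'$. Then one can compute in polynomial time a stable matching of $P'$ in which no man is worse off than in $N$. W.h.p.\ its cost in $P$ is at most $2nX+T+O(n^{1.1})$.
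\end{lemma}

\begin{proof}
Let the single woman marry her favourite accepting man in $P'$, and repeat until a single man is chosen. Men only improve and no matched woman ever blocks, so the result is stable in $P'$. A woman reads a new entry only if she has not yet read a single man. That entry ends the process with probability at least $1/\nu$. So w.h.p.\ at most $n\log n$ new entries are read, and the women's total rank is at most $T+n\log n$. By~\eqref{eq:scores}, the men's total rank is at most $2nX+Cn\log n+(k+1)n$.
\end{proof}

\begin{proposition}\label{prop:ignore}
Let $\log^{3/2}n\le s\le\sqrt n$. W.h.p.\ one finds in polynomial time a globally $O(ks^2)$-nearly stable matching with $O(ks)$ blocking pairs and cost $O(n^2/s)$.
\end{proposition}

\begin{proof}
Set aside $k+1$ fixed men. Follow the canonical sequence of the remaining market until $Y\ge s$. Call a matched woman \emph{exposed} if one of the men set aside precedes her husband. The scores of these men are independent of the state, so the matched women are exposed independently, with probabilities at most $(k+1)y_w$.

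By Chernoff's bound, w.h.p.\ there are $O(ks)$ backward pairs containing a man set aside. By Lemma~\ref{lem:typical}, the sum of $2ny_w+C\log n$ over the exposed women has mean $O(ks^2)$ and terms of size $O(s\log n)$, so it is $O(ks^2)$ w.h.p. Thus, by~\eqref{eq:scores}, $O(ks^2)$ swaps move the husband of every exposed woman to the top of her list. Now apply Lemma~\ref{lem:complete}, with $X=O(n/s)$ and $T=O(ns)=O(n^2/s)$.

If $(u,w)$ blocks the result in $P$, then $w$ is still married to the man she moved forward, and $u$ already accepted her before the completion. So $(u,w)$ is one of the $O(ks)$ backward pairs above.
\end{proof}

\subsection{Escape Routes}

In Proposition~\ref{prop:ignore} an exposed woman makes about $s$ swaps. To reach $s\approx d\log^2n$ with only $d$ swaps per agent, we pass her problem on to a woman who has a near tie.

Let $N$ be internally stable. For a matched man $u$, let $\nxt(u)$ be his favourite woman $w$ such that $(u,w)$ is backward, and put $z_u=\xi(u,\nxt(u))$. A \emph{route} of length $L$ is a sequence $a_0,\dots,a_L$ of distinct women, with husbands $b_0,\dots,b_L$, such that $a_{i+1}=\nxt(b_i)$ for $i<L$. All these agents \emph{lie on} the route.

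\begin{lemma}\label{lem:routes}
W.h.p.\ the following holds for every internally stable $N$ with $m\ge n-2n^{3/4}$ couples such that, with $s=n/X$, we have $\sqrt{\log n}\le s\le3\sqrt n$, and all matched agents satisfy $x_u\le n^{1/100}/s$ and $y_w\le n^{1/100}s/n$.

We have $Y\le4s$, and the matched men satisfy $\sum x_u^2\le Cn/s^2$. For each integer $1\le L\le\min(\log n,2\sqrt s)$ there is a family of at least $n/8$ routes of length $L$ with distinct first women, such that every agent lies on at most $CL^2$ of them and every route satisfies
\[
\sum_{i<L}z_{b_i}\le CL/s\qquad\text{and}\qquad\sum_{i\ge1}x_{b_i}\ge cL/s.
\]
The family can be computed in polynomial time from the scores of the couples and backward pairs.
\end{lemma}

\begin{proof}
There are at most $\exp(n^{0.76})$ choices for the set of matched agents. By~\eqref{eq:plant}, a failure probability of $\exp(-n^{0.8})$ under $\Prb_N$ suffices. Lemma~\ref{lem:plant}(ii) gives $s/17\le Y\le4s$, the bound on $\sum x_u^2$, and $\sum y_w^2\le CY^2/m$. So we may condition only on a vector $y$ that satisfies this last inequality, $\max y_w\le1/2$, $Y\ge\sqrt{\log n}/17$, and $L\le9\sqrt Y$.

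Given $x_u=x$, the pair $(u,w)$ is backward with $\xi$-score $z>x$ with density $y_w/(1-xy_w)\in[y_w,2y_w]$. No other backward pair of $u$ has a smaller score with probability at most $e^{-(z-x)(Y-2)}$. Together with Lemma~\ref{lem:plant}(i) this yields
\[
\Prb_N(\nxt(u)=w)\le\frac{4y_w}Y,\qquad
\Prb_N(\nxt(u)\text{ is undefined})\le2e^{-(Y-2)/2},\qquad
\E z_u\le\frac4Y,
\]
where $z_u=0$ if it is undefined.

Split the women evenly into $J=C_3L^2$ groups and treat each group $G$ separately. From each $a_0\in G$ in turn, follow $\nxt$ for $L$ steps. We \emph{visit} a woman by revealing her husband's data. Abandon the walk, without visiting the next woman, if she does not exist, belongs to $G$, was visited before, or would raise $\sum_{i\ge1}y_{a_i}$ above $C_2LY/m$. Keep a completed walk if $\sum_{i<L}z_{b_i}\le C_2L/Y$ and at least half of $x_{b_1},\dots,x_{b_L}$ exceed $1/(32Y)$.

We bound the ways of losing a walk, given the earlier walks. An undefined step has probability $o(1)$. A step adds at most $4\sum y_w^2/Y\le CY/m$ to the $y$-sum in expectation. By Markov's inequality, the conditions on the $y$-sum and the $z$-sum each fail with probability at most $1/10$ when $C_2$ is large. The condition on the $x$-values fails with probability at most $1/8$, since $x_u$ has density at most $2Y$. By the Cauchy--Schwarz inequality, $G$ and the visited women have total $y$-value at most $CY/\sqrt J+2C_2LY/J$. So the walk runs into them with probability at most $4C/\sqrt{C_3}+8C_2/C_3$, which is below $1/10$ when $C_3$ is large.

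Each walk is therefore kept with conditional probability at least $1/2$. With probability $1-\exp(-cm/J)$, at least $|G|/4$ walks are kept. The routes of one group are disjoint, so every agent lies on at most $J$ routes.
\end{proof}

\subsection{The Algorithm for Local Near Stability}

Let $1\le d\le\sqrt n/\log^2n$. Put $s^*=c_*d\log^2n$ for a small constant $c_*$, and $B=\lceil\log^3n\rceil$. A $\xi$-score, or an entry with that score, is \emph{low} if it is at most $\log^9n/s^*$.

The algorithm maintains a matching $N$ with $n-1$ couples; the single woman is the \emph{proposer}. Some men, including the $k+1$ single ones, are \emph{frozen}, and so are their wives. Every wife has read her husband. A couple is \emph{clean} if it is not frozen and the wife has read nothing after her husband. We maintain two invariants.
\begin{itemize}
\item[(I1)] An unfrozen woman is accepted by none of the men she has read.
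\item[(I2)] If a man accepts a frozen woman and precedes her husband, he does so by at most $d$ positions.
\end{itemize}
Let $H$ and $K$ be the sums of $x_u$ over the unfrozen and the frozen men, respectively. Put $s=n/H$ and $L=\lceil\sqrt{s/d}\,\rceil$.

\paragraph{Initialization.}
If $d<\log^5n$, run the women-proposing Gale--Shapley algorithm with $n-1$ women and all men, and freeze the single men. Adding women can only hurt the others~\cite{GI}. So Proposition~\ref{prop:pittel} and~\eqref{eq:scores} show that w.h.p.\ each woman reads $O(\log^2n)$ entries and $s=\Theta(\log n)$.

If $d\ge\log^5n$, take the state from the proof of Proposition~\ref{prop:ignore} with parameter $d/\log^2n$, and freeze the single men and the couples of the exposed women. By Lemma~\ref{lem:typical}, w.h.p.\ every woman has read at most $d$ entries, the proposer has read no single man, and $s=\Theta(d/\log^2n)$.

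In both cases, w.h.p.\ the invariants hold, $O(n^{0.6})$ men are frozen, and
\begin{equation}\label{eq:init}
K=O(k\log n),\qquad c\log n\le s<s^*,\qquad x_u\le\log^7n/s^*\ \text{ for all unfrozen }u .
\end{equation}

\paragraph{Main loop.}
While $s<s^*$, the proposer makes a \emph{probe}: she reads until some man accepts her. If he is unfrozen, they marry and his former wife becomes the proposer. If he is frozen, the probe is a \emph{hit}. A hit starts a repair, unless step~3 of a running repair applies.

\paragraph{Repair.}
The \emph{base} is the configuration $B$ probes before the probe that hit. Let $v_1,\dots,v_B$ be the men who accepted in these $B$ probes, and let $w_i$ be the wife of $v_i$ in the base. Apply Lemma~\ref{lem:routes} to the clean couples of the base, with the value of $L$ in the base. Discard every route containing a man who, in the base, is named by a low entry read by a woman outside the clean couples. Then, for $i=B,\dots,1$ and for every remaining route with $a_\ell=w_i$ for some $\ell\ge1$, do the following.
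\begin{enumerate}
\item \emph{Test.} Restore the matching of the base. Woman $a_0$ reads up to $d$ further entries and stops if a man $v^*$ accepts her. If nobody does, go to the next route.
\item \emph{Attempt.} If $v^*$ is frozen, freeze $b_0$, \emph{abort} the attempt, and go to the next route. Otherwise redo the first $i$ of the $B$ marriages, marry $b_{r-1}$ to $a_r$ for $1\le r\le\ell$, and marry $v^*$ to $a_0$. Freeze $b_0,\dots,b_{\ell-1}$, $v^*$, and $v_{i+1},\dots,v_B$. Resume the main loop with the former wife of $v^*$ as proposer.
\item If one of the next $B$ probes is a hit, freeze all men who accepted during this attempt, \emph{abort} it, and go to the next route. Otherwise the repair is over.
\end{enumerate}
Entries once read stay read, and men once frozen stay frozen. The period from the base to the end of the repair is an \emph{episode}. A \emph{collision} occurs if two low entries read in an episode name men who are unfrozen in its base and are equal or lie on a common route. The algorithm \emph{fails} if it finds a collision, runs out of routes, or has a hit within its first $B$ probes.

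The value $x_u$ of a man who stays unfrozen never increases from one probe to the next. So $H$ never increases, the last bound in~\eqref{eq:init} persists, and $s\ge s^*/\log^7n$. In particular, the values $x_u$ of unfrozen men and the values $z_{b_i}$ on routes are low.

\begin{lemma}\label{lem:inv}
Unless the algorithm fails, \textup{(I1)} and \textup{(I2)} hold whenever the main loop checks its condition.
\end{lemma}

\begin{proof}
A probe that is not a hit clearly preserves them. Consider the configuration after step~2, and compare it with the base.

First consider the entries read during the episode. Every man whose wife changed at any point of the episode either accepted a low entry or lies on a route with some $v_i$. As there is no collision, no other low entry of the episode names him. All his $x$-values in the episode are low. Hence an entry of the episode that was not accepted when it was read is not accepted now. If an entry was accepted, then by steps 2 and~3 its reader is now either married to the man it names, or frozen with a husband whom she had already read in the base. None of these entries violates the invariants.

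Now consider the entries already read in the base. The only men whose $x$-value exceeds that of the base are $b_0,\dots,b_{\ell-1}$. By the definition of $\nxt$ and the discarding rule, the only woman who had read $b_r$ in the base and is now accepted by him is $a_r$. She is frozen. For $r\ge1$, her new husband $b_{r-1}$ precedes $b_r$. For $r=0$, her new husband $v^*$ is at most $d$ positions after $b_0$.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:run}
If $c_*$ is small enough, then w.h.p.\ the main loop ends without failure after $O(n\log\log n)$ probes, and throughout the run
\begin{enumerate}
\item[(a)] $K\le n^{1/6}$;
\item[(b)] at most $n^{3/4}$ women are outside the clean couples;
\item[(c)] no woman has read more than $s^*\log^{12}n$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
W.h.p.\ the market satisfies~\eqref{eq:scores} and Lemma~\ref{lem:routes}, and every woman has only $\plog$ low entries among her first $s^*\log^{12}n$. We do not condition on these properties. Instead we stop the run as soon as the entries read contradict one of them, or the algorithm fails, or one of (a)--(c) is violated. It suffices to bound the probabilities of the last two events in the stopped run.

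An episode involves $\plog$ probes and tests, and $H$ changes by at most $\plog/s^*$ from one probe to the next. Thus $s\le2s^*$. By~(b), the clean men have total $x$-value $(1-o(1))H$. By (I1), \eqref{eq:init}, (c), and~\eqref{eq:scores}, Lemma~\ref{lem:routes} applies to the clean couples.

\step{The law of an entry}
By (c) and~\eqref{eq:init}, the unfrozen men already read by a given woman have total $x$-value at most $\plog$. Also $H\ge\sqrt n/2$. So, given the past, a new entry is accepted with probability at least $1/(2s)$. Given that it is accepted,
\begin{equation}\label{eq:law}
\text{it names a given man $u$ with probability at most }(1+n^{-1/3})\,x_u/H,
\end{equation}
and its $\xi$-score is then uniform on $(0,x_u)$. In particular, the accepting man is frozen with probability at most $2K/H\le4n^{-1/3}$. A test finds an accepting man with probability at least $c\min(1,d/s)\ge c/L^2$.

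\step{Duration, and proof of \textup{(b)} and \textup{(c)}}
The men with $x_u<H/(2\nu)$ have total $x$-value at most $H/2$. By~\eqref{eq:law}, each probe decreases $H$ by at least $H/(4\nu)$ with probability at least $1/5$. So w.h.p.\ there are $O(n)$ probes in each of the $O(\log\log n)$ dyadic ranges of $s$. By Markov's inequality there are w.h.p.\ at most $n^{0.7}$ hits. Each episode spoils $\plog$ clean couples, which gives~(b).

W.h.p.\ no probe reads more than $s^*\log^2n$ entries. After the start, a woman probes only when an accepted entry has named her husband. There are at most $n\log n$ accepted entries, and by~\eqref{eq:law} each makes a given woman the proposer with probability $O(\log^7n/n)$. So w.h.p.\ every woman probes at most $\log^9n$ times. She is tested at most once between two of her probes, because a test leaves her couple unclean. This gives~(c).

\step{The cost of an episode}
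Index time by probes, and let $\mathcal F_t$ be the history before probe $t$. If the configuration at time $t$ becomes a base, let $\Delta_t$ be the sum, over the men newly frozen in its episode, of their largest $x$-value in the episode. Otherwise let $\Delta_t=0$. We claim that
\begin{equation}\label{eq:cost}
\E[\Delta_t\mid\mathcal F_t]\le CL_tK_t/n .
\end{equation}
We drop the index $t$. The routes of the possible base are determined by $\mathcal F_t$. By (b) and~(c), at most $n^{3/4}\plog$ of them are discarded, so at least $n/10$ remain. For an unfrozen man $v$, let $\pi(v)=x_v/H$, and let $r(v)\le CL^2$ be the number of remaining routes on which his wife lies in a position other than the first. Lemma~\ref{lem:routes}, with (b) and~\eqref{eq:init} for the unclean couples, gives
\[
\sum_v\pi(v)r(v)\ge cL,\qquad\sum_v\pi(v)x_v\le C/s .
\]
For any small constant $c'$, put $\varphi(v)=(1-c'/L^2)^{r(v)}$. Since $r(v)\le CL^2$, we have $\varphi(v)\le1-cr(v)/L^2$, and hence
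\begin{equation}\label{eq:phi}
\sum_v\pi(v)\varphi(v)\le1-c/L .
\end{equation}

By~\eqref{eq:law}, the probability that given distinct men $v_1,\dots,v_B$ accept and a hit follows is at most $4(K/H)\prod_i\pi(v_i)$. The first attempt freezes $v_j$ only if no test with $i>j$ found an accepting man. Given $v_1,\dots,v_B$, this has probability at most $\prod_{i>j}\varphi(v_i)$. So these men contribute to~\eqref{eq:cost} at most
\[
\frac{4K}H\sum_{j=1}^B\frac Cs\Bigl(1-\frac cL\Bigr)^{B-j}\le\frac{CLK}{Hs}=\frac{CLK}n .
\]
Given that there is a first attempt, its route contributes at most $CL/s$, and by~\eqref{eq:law} its man $v^*$ contributes at most $C/s$ in expectation. It is aborted with probability $O(Bn^{-1/3})$, and $\Delta_t\le\plog/s$ in any case. Multiplying by the probability $O(K/H)$ of the hit proves~\eqref{eq:cost}.

\step{Proof of \textup{(a)}}
We have $K_t\le K_0+\sum_{t'<t}\Delta_{t'}$. Let $\hat K_t$ be the conditional expectation of the right-hand side given $\mathcal F_t$. Then $K_t\le\hat K_t$, and by~\eqref{eq:cost} the process $\hat K_t\prod_{t'<t}(1+CL_{t'}/n)^{-1}$ is a nonnegative supermartingale. By the maximal inequality, w.h.p.\ it never exceeds $n^{1/100}K_0$. Summing over the dyadic ranges of $s$ gives
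\[
\sum_tL_t/n\le C\bigl(\log\log n+\sqrt{s^*/d}\,\bigr)=C\bigl(\log\log n+\sqrt{c_*}\log n\bigr).
\]
For small $c_*$ it follows that $K_t\le n^{1/50}K_0\le n^{1/8}$ for all $t$.

\step{Failures}
A hit within the first $B$ probes has probability $O(Bn^{-1/3})$. Each test leads, with probability at least $c'/L^2$, to an attempt that is not aborted or to the end of the run. By~\eqref{eq:phi}, a repair with a given base runs out of routes with probability at most $(1-c/L)^B\le n^{-10}$.

An episode reads at most $s^*\plog$ entries, of which at most $\plog$ are low. Each new entry creates a collision with probability at most $\plog/(s^*n)$, whether it is read before or after the hit. The hit itself has conditional probability $O(n^{-1/3})$. So a given time is the base of an episode with a collision with probability at most $n^{-4/3}\plog$. A union bound over time completes the proof.
\end{proof}

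\begin{theorem}\label{thm:alg}
For $1\le d\le\sqrt n/\log^2n$, w.h.p.\ one finds in polynomial time a locally $d$-nearly stable matching of cost $O(n^2/(d\log^2n))$.
\end{theorem}

\begin{proof}
When the main loop ends, let every frozen woman move her husband forward by $d$ positions, or to the top if that is closer. By Lemma~\ref{lem:inv}, no matched woman blocks in the resulting profile. We have $X\le H+K\le2n/s^*$. The clean couples have $Y=O(s^*)$ by Lemma~\ref{lem:routes}. So $T=O(ns^*)$ by~\eqref{eq:scores} and Lemma~\ref{lem:run}(b),(c). Since $s^*\le\sqrt n$, Lemma~\ref{lem:complete} gives cost $O(n^2/s^*)$.
\end{proof}

\section{The Limits of Near Stability: Lower Bounds}\label{sec:lower}

We treat the three relaxations together. The constants $A$ (large) and $c_1$ (small) are chosen below.

\begin{definition}
A matching is \emph{$s$-tolerable} if there are integers $d_p\ge0$, one for each agent, such that
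\begin{enumerate}
\item[(i)] all but at most $c_1ks$ \emph{exceptional} blocking pairs have a matched member $p$ whose gain is at most $d_p$, and
\item[(ii)] the values $d_p$ that exceed $s/(A\log^2n)$ sum to at most $c_1ks^2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lower}
Let $A\log^2n\le s\le\sqrt n$. W.h.p.\ the men have total rank $\Omega(n^2/s)$ in every $s$-tolerable matching.
\end{theorem}

Add $k+1$ \emph{artificial} women with independent scores, so that there are $\nu$ men and $\nu+1$ women. We compare an $s$-tolerable matching $M$ of the real market with the states of the canonical sequence of this larger market. We consider states with $s\le Y\le2s$. W.h.p.\ they satisfy Lemma~\ref{lem:typical}, and by Chernoff's bound
\begin{equation}\label{eq:deg}
\text{every man $u$ has at most $2n^{2/3}$ pairs with }t(u,w)\le n^{-1/3}.
\end{equation}

\subsection{The Men Held Down by Competition}

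Let $x'_u=\xi(u,M(u))$, with $x'_u=1$ if $u$ is single in $M$. Fix $k$ men who are single in $M$. Let $N$ be a state of the canonical sequence. For its proposer $w_0$, let $y_{w_0}$ be the score of her latest husband, or $0$ if she had none. We say that $u$ \emph{claims} $w$ if $t(u,w)\le y_w$ and $\xi(u,w)<x'_u$. That is, $w$ has already proposed to $u$, and he prefers her to his lot in $M$.

\begin{definition}
The \emph{closure} $F$ of $M$ at $N$ is the smallest set of men that contains the $k$ fixed men and has the following property. If a man in $F$ claims $w$, and $v=M(w)$ exists and satisfies $x'_v>x_v$ and $t(v,w)\le y_w+s/n$, then $v\in F$. Let $S$ be the set of women other than $w_0$ who are claimed by men in $F$. Let $j$ be the number of backward pairs $(u,w)$ such that $u\in F$ claims $w$. Finally, put
\[
\Phi=s\sum_{u\in F}(x'_u-x_u).
\]
\end{definition}

Along the canonical sequence $x$ decreases and $y$ increases, so $F$ and $\Phi$ only grow. Since $x_u\le C\log n/s$, the fixed men give $\Phi\ge ks/2$. A claim of $u$ on a woman in $S$ is either backward or a claim on $N(u)$, so $|S|\le|F|+j$.

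We will show that $j$ is always a small fraction of $\Phi$. On the other hand, advancing the sequence creates claims in proportion to $\Phi$. Together these force $\Phi$ to double.

\subsection{Counting the Possible Closures}

Let $\eta$ be a power of two with $\eta_{\min}\le\eta\le\eta_0$, where $\eta_{\min}=1/(\sqrt A\log n)$ and $\eta_0$ is a small constant power of two. Put
\[
\theta=C_1\eta,\qquad q=\lfloor\eta^2s\rfloor\ge1,\qquad\tau=\tau(q).
\]
The constants are chosen in this order: first $C_4$ (in the next proof), then $C_1$, then $\eta_0$, and then $A$ and $c_1$. In particular we may assume $100\theta\le1/2$. From $A\log^2n\le s\le\sqrt n$ we get
\begin{equation}\label{eq:small}
\log n\le\eta s,\qquad \nu\tau\le C\eta s,\qquad\tau s\le C\eta^2,\qquad\tau\le s/n .
\end{equation}

Fix a state $N$ with proposer $w_0$. For $w\ne w_0$, let $R_w$ be the set of the $q$ men following $N(w)$ in the list of $w$. An \emph{exploration} is a run of the following nondeterministic procedure, which guesses a closure without reference to $M$.

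To \emph{add} a man $u$ with \emph{target} $x'_u>x_u$, mark him as used, put him into $F$, and choose an integer \emph{label} $r_u\ge0$. Put every woman $w\notin S\cup\{w_0\}$ whom he claims into $S$ and into a queue, in a fixed order. She is \emph{firm} if
\[
\xi(u,w)<x'_u-\max(\tau,r_u/s)\qquad\text{and}\qquad\bigl(w=N(u)\ \text{ or }\ t(u,w)<y_w-\tau\bigr),
\]
and \emph{loose} otherwise. The procedure first adds $k$ men with target $1$, and optionally one further man $u$ with target $\xi(u,w_0)$. These are its \emph{roots}. It then takes women $w$ from the queue until the queue is empty.
\begin{itemize}
\item If $w$ is artificial, it does nothing.
\item If $w$ is real and loose, it either does nothing, or adds an unused man $u$ with $t(u,w)\le y_w+s/n$ and target $\xi(u,w)>x_u$.
\item If $w$ is real and firm, it either gives her the label $1$ and treats her as loose, or chooses an unused man $u$ such that $(u,w)$ is backward or $u\in R_w$. In the latter case it adds $u$ with target $\xi(u,w)$ if this exceeds $x_u$, and otherwise only marks him as used.
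\end{itemize}
Define $j$ and $\Phi$ as for closures, and let $\ell$ be the sum of all labels. The \emph{weight} of the exploration is
\[
2^j\,\eta^{2\ell}\exp\bigl(\theta|F|/8-\theta\Phi\bigr).
\]

Let $\mathcal G$ consist of $y$, the sets $R_w$ with the corresponding $t$-scores, and the data of $w_0$. Call $\mathcal G$ \emph{good} if $s\le Y\le2s$, the three bounds on $y$-values in Lemma~\ref{lem:typical} hold, the $t$-scores in $R_w$ are at most $y_w+\tau$, and every man is in at most $2n^{2/3}$ of the sets $R_w$. By \eqref{eq:scores} and~\eqref{eq:deg}, w.h.p.\ $\mathcal G$ is good for all states with $s\le Y\le2s$ and all $\eta$.

\begin{lemma}\label{lem:count}
Under $\Prb_N$, given a good $\mathcal G$, the explorations with $|S|\le\eta^2n$ have expected total weight at most $n^{2k+2}$.
\end{lemma}

\begin{proof}
Conditioning on $\mathcal G$ and on stability imposes a separate condition on each man, so the men's data are independent. Given $x_u$, the pairs $(u,w)$ with $w\notin\{N(u),w_0\}$ are independent. If $u\in R_w$, then $\xi(u,w)$ is uniform. Otherwise the pair is uniform on the unit square minus the rectangle $[0,x_u]\times[0,y_w]$ and minus a strip of $t$-scores just above $y_w$, of width at most $\tau$. Its density there lies in $[1,1+n^{-1/3}]$. The women $w$ with $u\in R_w$ have total $y$-value at most $n^{-1/4}Y$. As in Lemma~\ref{lem:plant}, it follows that $\E x_u\le2/s$.

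Put $\bar y=Y/\nu$ and
\[
h(w)=\eta\,y_w/\bar y+C_4\eta^2+\mathbf 1[w\text{ is artificial}].
\]
The \emph{value} of a partial exploration is its weight so far, multiplied by $h(w)$ for each firm woman in the queue and by $2+h(w)$ for each loose one. We discard a partial exploration once $|S|>\eta^2n$. A partial exploration depends only on the data of its used men. We show that, given these data, processing one woman does not increase the expected value, summed over all choices.

\step{Adding a man}
Suppose that we add an unused man $u$ with label $r$ and $x'_u-x_u=z$. Condition on $x_u$ and on the pair through which he is added. Each backward claim on a woman $w$ multiplies the value by $2$ if $w\in S$, by $2h(w)$ if she is new and firm, and by $4+2h(w)$ if she is new and loose. Apart from women of total $y$-value at most $2n^{-1/4}Y$, who receive no backward claim, these claims occur independently, with probabilities between $zy_w$ and $2zy_w$. A loose backward claim on $w$ has probability at most $2z\tau+2(\tau+r/s)y_w$. Hence the expected product of these factors is at most
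\[
\exp\Bigl(-zY(1-2n^{-1/4})+4z\sum_{w\in S}y_w+4z\sum_wy_wh(w)+8z\nu\tau+8(\tau+r/s)Y\Bigr).
\]
By $\sum y_w^2\le CY^2/n$ and the Cauchy--Schwarz inequality, both sums are at most $C\eta Y$. By~\eqref{eq:small}, the expression is at most $\exp(-zY(1-C\eta)+C\eta^2+Cr)$.

Let $g_u=1$ if $N(u)\in S$, and $g_u=h(N(u))$ otherwise. The claim on $N(u)$ contributes the factor $g_u$ if $r=0$ and $z>\tau$, and at most $g_u+2$ in any case. The weight also gains the factor $\eta^{2r}e^{\theta/8-\theta sz}$, where $s\ge Y/2$. Summing over $r$, the expected factor for adding $u$ is at most
\[
\psi_u(z)=(1+C\eta^2)\,e^{\theta/8}\,e^{-zY(1-C\eta+\theta/2)}\bigl(g_u+C\eta^2+2\cdot\mathbf 1[z\le\tau]\bigr).
\]
For large $C_1$ and small $\eta_0$, using $\tau Y\le C\eta^2$, we obtain
\begin{equation}\label{eq:psi}
\int_0^\infty\psi_u(z)\,dz\le\Bigl(1-\frac\theta4\Bigr)\frac{g_u+C\eta^2}Y .
\end{equation}

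\step{Processing a woman}
Let $w$ be real. The average of $g_u$ over all men is at most $\eta+(C_4+2)\eta^2$. Consider the choices that add a man $u\notin R_w$ with $t(u,w)\le y$, for a given $y$. By~\eqref{eq:psi}, for large $C_1$ their total expected factor is at most
\[
(1+n^{-1/3})\,y\sum_u\int_0^\infty\psi_u(z)\,dz\le\Bigl(1-\frac\theta5\Bigr)\frac{\eta y}{\bar y}.
\]
Since $\mathcal G$ is good, $\sum_{u\in R_w}g_u\le Cq+C\eta\log n$. By \eqref{eq:psi} and~\eqref{eq:small}, the choices that add a man of $R_w$ contribute at most $C\eta^2$. A man who is only marked as used accepts $w$. By stability his pair is not backward, so he is in $R_w$. These choices contribute $\sum_{u\in R_w}\E x_u\le2\eta^2$.

For a loose woman, the total is therefore at most
\[
1+\eta(y_w+s/n)/\bar y+C\eta^2\le2+h(w).
\]
For a firm woman it is at most
\[
\eta^2(2+h(w))+(1-\theta/5)\,\eta y_w/\bar y+C\eta^2\le h(w),
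\]
provided $C_4\ge C+3$. The constant $C$ here depends on neither $C_4$ nor $C_1$ once $\eta_0$ is small. For an artificial woman the total is $1\le h(w)$. In each case the total is at most the factor that $w$ carried in the queue.

The value of a finished exploration is its weight. So the expected total weight is at most the expected total value after adding the roots. Each root can be chosen in at most $\nu$ ways and contributes a factor $\sup_z\psi_u(z)=O(\log n)$. This gives the bound $2(C\nu\log n)^{k+1}\le n^{2k+2}$.
\end{proof}

\begin{lemma}\label{lem:real}
Assume~\eqref{eq:scores}. For every $s$-tolerable $M$, every state of the canonical sequence with good $\mathcal G$, and every $\eta$, the closure of $M$ and its values $x'_u$ are produced by an exploration with $\ell\le Cc_1ks/\eta^2$.
\end{lemma}

\begin{proof}
The roots are the $k$ fixed men, together with $M(w_0)$ if he is in the closure. Give a man $u$ the label $\lceil s\,\tau(d_u)\rceil\le2+C_0d_u/s$ if $d_u>q$, and the label $0$ otherwise. Give a firm woman $w$ the label $1$ if $d_w>q$ or she is in an exceptional pair. Every integer $d_p>q$ exceeds $\eta^2s\ge s/(A\log^2n)$. So there are at most $c_1ks/\eta^2$ such agents, and the bound on $\ell$ follows.

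For a woman $w$ treated as loose, add $M(w)$ exactly when he is in the closure. Now let $w$ be real, firm, and without label, and let $u$ be the man who put her into the queue. Either $u$ is single in $M$, or he ranks $w$ more than $d_u$ positions above $M(u)$. Hence either $(u,w)$ does not block $M$, or $w$ is matched and has gain at most $q$. In both cases $M(w)$ exists and is at most $q$ positions after $u$ in her list.

If $t(u,w)<y_w-\tau$, then $M(w)$ precedes $N(w)$. If $u=N(w)$, then $M(w)\ne u$ because $x'_u>x_u$, so $M(w)$ precedes $N(w)$ or is in $R_w$. Thus $M(w)$ is a permitted choice. His $t$-score is at most $y_w+\tau\le y_w+s/n$, so he is added exactly when he is in the closure. Since $M$ is a matching, no man is chosen twice.
\end{proof}

\subsection{The Doubling Argument}

Call $\eta$ \emph{admissible} for a closure if $|S|\le\eta^2n$ and $\eta^4\Phi\ge\sqrt{c_1}\,ks$.

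\begin{lemma}\label{lem:double}
W.h.p.\ the following holds for every $s$-tolerable $M$, every state $N$ of the canonical sequence with $s\le Y\le2s$, and every admissible $\eta$.
\begin{enumerate}
\item[(i)] $j\le3\theta\Phi$ and $|S|\le15\Phi$.
\item[(ii)] At the first later state $\tilde N$ with $\tilde Y\ge Y+100\theta s$, the closure of $M$ has $\tilde\jmath\ge25\theta\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exploration from Lemma~\ref{lem:real} satisfies
\begin{equation}\label{eq:budget}
\eta^{2\ell}\ge e^{-\theta\Phi/4}\qquad\text{and}\qquad\theta\Phi\ge56k\log n .
\end{equation}
Indeed, $2\ell\log(1/\eta)\le Cc_1ks/\eta^3\le C\sqrt{c_1}\,\eta\Phi$ with $c_1$ small, and $\theta\Phi\ge\eta_{\min}ks/2\ge\sqrt A\,k\log n/2$ with $A$ large. By~\eqref{eq:plant} and a union bound over $w_0$ and $\eta$, it suffices to prove the required facts under $\Prb_N$, given a good $\mathcal G$, with failure probability $n^{-10}$. We do so simultaneously for all explorations that satisfy $|S|\le\eta^2n$ and~\eqref{eq:budget}.

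\step{Statement \textup{(i)}}
By Lemma~\ref{lem:count} and Markov's inequality, with probability $1-n^{-10}$ each such exploration has weight at most $n^{14k}\le e^{\theta\Phi/4}$. Taking logarithms gives $j\log2+\theta|F|/8\le3\theta\Phi/2$. Hence $j\le3\theta\Phi$ and $|S|\le|F|+j\le15\Phi$.

\step{Statement \textup{(ii)}}
Besides $\mathcal G$, reveal $x$, all backward pairs, all pairs with $u\in R_w$, and all pairs with $\xi(u,w)<x_u$ and $t(u,w)\le n^{-1/3}$. Take successors of $N$ using only the revealed pairs, and let $\tilde N$ be the first matching with $\tilde Y\ge Y+100\theta s$. On the events of Lemma~\ref{lem:typical} and~\eqref{eq:deg}, this is the state named in~(ii): men only become more demanding, and no woman passes the score $n^{-1/3}$. On these events also $\max\tilde y_w\le Cs\log n/n$, and every man has at most $2n^{2/3}+1$ revealed pairs. The existence of $\tilde N$ and these two bounds are determined by the revealed data, so we may assume them.

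Fix the choices of an exploration, and reveal also the one pair through which each of its men is added. Whether the choices form an exploration, and its weight, are now determined. Let $Z$ be the number of unrevealed pairs $(u,w)$ with $u\in F$ and $w$ matched in both $N$ and $\tilde N$ such that
\[
x_u<\xi(u,w)<x'_u\qquad\text{and}\qquad y_w+\tau<t(u,w)<\tilde y_w .
\]
The unrevealed pairs are independent and have density at least $1$ on these rectangles. By~\eqref{eq:small}, for large $C_1$,
\[
\E Z\ge\sum_{u\in F}(x'_u-x_u)\bigl(100\theta s-1-\nu\tau-3n^{2/3}\max_w\tilde y_w\bigr)\ge50\theta\Phi .
\]
By Chernoff's bound, $Z<25\theta\Phi$ has probability at most $e^{-6\theta\Phi}$. By~\eqref{eq:budget}, this is at most $n^{-200k}$ times the weight of the exploration. Summing with Lemma~\ref{lem:count}, with probability $1-n^{-10}$ all explorations under consideration have $Z\ge25\theta\Phi$. Closures only grow, so for the exploration of $M$ every pair counted by $Z$ is counted by $\tilde\jmath$.
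\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha>0$ be a small constant, chosen last. We show that w.h.p.\ no $s$-tolerable $M$ has $\sum_ux'_u\le\alpha n/s$. By~\eqref{eq:scores}, this proves the theorem. Suppose that $M$ is such a matching. Then $\Phi\le\alpha n$ at every state.

\step{The set $S$ is small}
Put $C'=4/\eta_0^2$. At a state with $Y\le2s$, at most $\eta_0^2n/2$ women have $y_w>C's/n$. Every other woman in $S$ is in a pair with $t(u,w)\le C's/n$ and $\xi(u,w)<x'_u$. Round each $x'_u$ up to a multiple of $\alpha/s$. The rounded values sum to at most $3\alpha n/s$, so there are at most $2^{5n}$ possible rounded vectors. For each of them, the number of such pairs is a sum of independent indicators with mean at most $4\alpha C'n$. It exceeds $\eta_0^2n/2$ with probability at most $(8e\alpha C'/\eta_0^2)^{\eta_0^2n/2}$, which is below $2^{-6n}$ for small $\alpha$.

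Thus w.h.p.\ $|S|\le\eta_0^2n$ for all such $M$ and all states with $s\le Y\le2s$. Since $\Phi\ge ks/2$ and $c_1$ is small, $\eta_0$ is admissible. Lemma~\ref{lem:double}(i) gives $|S|\le15\Phi$. Let $\eta(\Phi)$ be the least power of two that is at least
\[
\max\Bigl\{\eta_{\min},\ \sqrt{15\Phi/n},\ \bigl(\sqrt{c_1}\,ks/\Phi\bigr)^{1/4}\Bigr\}.
\]
For small $\alpha$ and $c_1$ it is at most $\eta_0$, and hence admissible.

\step{Doubling}
Let $N_0$ be the first state with $Y\ge s$. Given $N_i$, with values $Y_i$ and $\Phi_i$, put $\theta_i=C_1\eta(\Phi_i)$. Let $N_{i+1}$ be the first later state with $Y_{i+1}\ge Y_i+100\theta_is$. We show by induction that $Y_{i+1}\le2s$ and $\Phi_{i+1}\ge2\Phi_i$.

The values $\Phi_0,\dots,\Phi_i$ lie in $[ks/2,\alpha n]$ and at least double at each step. So $i+1\le\log_2n$, and summing two geometric series gives
\[
\theta_0+\dots+\theta_i\le2C_1\bigl(\eta_{\min}\log_2n+C\sqrt\alpha+Cc_1^{1/8}\bigr)\le\frac1{200}
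\]
for large $A$ and small $\alpha$ and $c_1$. Each state overshoots its threshold by at most $1$, so $Y_{i+1}\le3s/2+\log_2n+1\le2s$. If $\Phi_{i+1}<2\Phi_i$, then $\theta_{i+1}\le2\theta_i$, because $\Phi_{i+1}\ge\Phi_i$. The two parts of Lemma~\ref{lem:double} would give
\[
25\theta_i\Phi_i\le j_{i+1}\le3\theta_{i+1}\Phi_{i+1}<12\theta_i\Phi_i,
\]
which is impossible. This completes the induction. But then $\Phi_i$ is unbounded, contradicting $\Phi_i\le\alpha n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:akl}]
W.h.p.\ at most $n/2$ pairs have both scores below $1/(2\sqrt n)$. By~\eqref{eq:scores}, every matching therefore has cost $\Omega(n^{3/2})$. By Observation~\ref{obs}, the matchings in parts (i), (ii), and~(iii) are $s$-tolerable for
\[
s=Ad\log^2n,\qquad s=\max\bigl\{A\log^2n,\sqrt{D/(c_1k)}\bigr\},\qquad s=\max\bigl\{A\log^2n,\beta/(c_1k)\bigr\},
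\]
respectively. Their cost is $\Omega(n^2/s)$, by Theorem~\ref{thm:lower} if $s\le\sqrt n$ and by the general bound otherwise.

The upper bound in~(i) is Theorem~\ref{thm:alg}, applied with $\min\{d,\lfloor\sqrt n/\log^2n\rfloor\}$. Those in (ii) and~(iii) follow from Proposition~\ref{prop:ignore} with $s=\min\{\sqrt n,c\sqrt{D/k}\}$ and $s=\min\{\sqrt n,c\beta/k\}$.

In Corollary~\ref{cor:akl}, two entries whose order is reversed were at most $2d$ positions apart. So every stable matching of the new profile is $s$-tolerable for $s=2Ad\log^2n$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Conclusion and Open Questions}

In unbalanced random markets, the trade-off between near stability and egalitarian cost has a simple form, and it can be attained efficiently up to a constant factor. One swap per agent already yields an unbounded improvement. Removing the effect of competition, however, takes about $\sqrt n/\log^2n$ swaps per agent, even when there is just one surplus agent.

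Several questions remain. We have not determined the leading constants, nor the trade-offs for $D<k\log^4n$ and $\beta<k\log^2n$. For large imbalance, our doubling argument suggests that $\log^2n$ should be replaced by $\log^2(n/(kd))$, but we have not proved this. It would also be interesting to treat correlated preferences, and the other criterion considered in~\cite{CSS}: how long must random incomplete lists be for a perfect locally $1$-nearly stable matching to exist?

\end{document}
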